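\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Most permutations power to a cycle of small prime length]{A short proof that most permutations\\ power to a cycle of small prime length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glasby, Praeger and Unger proved that, for large $n$, all but a proportion $c/\log\log n$ of the elements of $S_n$ or $A_n$ have a power that is a cycle of prime length between $\log n$ and $(\log n)^{\log\log n}$. Here $c=5$ for $S_n$ and $c=7$ for $A_n$. We give a one-page proof, by taking the mean of one polynomial in the cycle counts. It treats both groups at once and gives $c=1+o(1)$, which is best possible.
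\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\ge3$, the group $G$ is $S_n$ or $A_n$, the letter $p$ denotes a prime, and
\[
L=\log n,\qquad \ell=\log\log n,\qquad \delta=|S_n:G|\in\{1,2\}.
\]
Let $g$ be a uniformly random element of $G$, and let $C_k$ be its number of cycles of length~$k$. Let $\rho_G$ be the probability that some power of $g$ is a $p$-cycle with $L<p<L^{\ell}$.

\begin{thmA}[Glasby, Praeger and Unger {\cite[Theorem 1]{GPU}}]
For all sufficiently large $n$, we have $\rho_{S_n}\ge 1-5/\ell$ and $\rho_{A_n}\ge 1-7/\ell$.
\end{thmA}

\subsection*{Previous work}
The fact that almost all permutations power to a cycle of prime length goes back to Dixon's work on random generation \cite{Dixon}, which builds on Erd\H{o}s and Tur\'an \cite{ET}. Unger \cite{Unger} bounded the exceptional proportion by $O(\ell/L)$, with no restriction on the prime. The proof of Theorem~A in \cite{GPU} refines Unger's argument and has four parts.
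\begin{enumerate}
\item[(a)] A theorem on forbidden cycle lengths: the proportion of $S_n$ with no cycle length in a set $I\subseteq\{1,\dots,n\}$ is less than $e^{\gamma-\mu}$, where $\mu=\sum_{k\in I}1/k$ and $\gamma$ is Euler's constant. This is proved with generating functions.
\item[(b)] A union bound over pairs of cycles, with a separate analysis of the pairs that leave too few points to adjust the parity.
\item[(c)] A bound for $\sum_{a<p\le b}p^{-2}$ that saves a logarithm over the trivial one, obtained by partial summation from estimates for the prime counting function.
\item[(d)] An explicit form of Mertens' theorem.
\end{enumerate}
Ford \cite{Ford} proves (a), up to a factor $1+O(1/n)$, as a case of a general local limit bound. For $S_n$ one could instead use the deeper Poisson approximation theorem of Arratia and Tavar\'e \cite{AT}. The older bound $1/\mu$ of \cite{ET} is too weak, since here $\mu\sim\log\ell$. Bellotti and Trudgian \cite{BT} recently showed that, for $n\ge8$, more than a third of $S_n$ powers to a $p$-cycle with $p\le n-3$. For large $n$ they also follow (a)--(d).

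\subsection*{What is new}
Our proof needs no theorem on forbidden cycle lengths. In place of (a) we use the exact identity
\begin{equation}\label{eq:key}
\E\prod_{p\in P}(1-C_p)^2=\prod_{p\in P}\Bigl(1-\frac1p+\frac1{p^2}\Bigr),
\end{equation}
valid in both $S_n$ and $A_n$ whenever $2\sum_{p\in P}p\le n-2$. It is proved by multiplying out the brackets, with no generating function, recurrence or truncation error.

We keep Unger's union bound from (b), but need no case analysis. Part (c) disappears once the smallest primes of the interval are discarded. For (d) we use only the textbook form of Mertens' theorem. Section~\ref{s:nomertens} replaces even that by a short elementary argument, so that Theorem~A is proved without quoting any result.

The proof also gives more than Theorem~A.

\begin{thmB}
For both $G=S_n$ and $G=A_n$:
\begin{enumerate}
\item[(i)] $1-\rho_G\le(1+o(1))/\ell$ as $n\to\infty$;
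\item[(ii)] $1-\rho_G\ge(1-o(1))/\ell$ as $n\to\infty$;
\item[(iii)] $1-\rho_G\le 3/\ell$ for every $n\ge3$.
\end{enumerate}
\end{thmB}

Part (i) contains Theorem~A, and Section~\ref{s:proof} is its entire proof. Parts (ii) and (iii) are proved in Section~\ref{s:more}.

Majorising an indicator function by a square is the idea of Selberg's sieve, and the minorant in Section~\ref{s:sharp} is modelled on his lower bound sieve; see \cite[Chapter~7]{FI}. Moments of related sieve weights for permutations are studied in \cite{GKM}. For $S_n$, Lemma~\ref{l:count} is the classical formula for factorial moments of cycle counts; see \cite{Watterson} or \cite[Section~3]{Ford}.

\section{The proof}\label{s:proof}

\begin{lemma}\label{l:count}
Let $k_1,\dots,k_r$ be positive integers, not necessarily distinct, with sum $s$. Let $N$ be the number of ordered $r$-tuples of distinct cycles of $g$ with respective lengths $k_1,\dots,k_r$. Then $\E N\le \delta/(k_1\cdots k_r)$. If $s\le n-2$, then $\E N=1/(k_1\cdots k_r)$.
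\end{lemma}

\begin{proof}
If $s>n$ then $N=0$. Otherwise, listing $s$ distinct points and inserting brackets shows that there are $n!/\bigl((n-s)!\,k_1\cdots k_r\bigr)$ ordered tuples of disjoint cycles with these lengths. Each tuple occurs in $(n-s)!$ elements of $S_n$, and exactly half of these are even if $n-s\ge2$. Multiply, and divide by $|G|=n!/\delta$.
\end{proof}

For a finite set $P$ of primes, let $f(P)$ be the probability that no power of $g$ is a $p$-cycle with $p\in P$, and put
\[
V=\prod_{p\in P}\Bigl(1-\frac1p\Bigr),\qquad \sigma=\sum_{p\in P}\frac1{p^2}.
\]

\begin{proposition}\label{p:main}
If $2\sum_{p\in P}p\le n-2$, then $f(P)\le V+(1+\delta L)\sigma$.
\end{proposition}

\begin{proof}
Consider the non-negative integer
\[
Z=\prod_{p\in P}(1-C_p)^2+\sum_{p\in P}\sum_{k=2}^{n}C_pC_{kp}.
\]
Suppose that $Z=0$. As the product vanishes, $C_p=1$ for some $p\in P$. As the sum vanishes, this $p$ divides the length of no other cycle of $g$. So if $m$ is the product of the other cycle lengths, then $g^m$ is a $p$-cycle. Hence $f(P)\le\Pr(Z\ge1)\le\E Z$.

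To find the mean of the product, write
\[
(1-C_p)^2=1-C_p+C_p(C_p-1)
\]
and multiply out. Up to sign, each resulting term is a count $N$ as in Lemma~\ref{l:count}, in which every $p\in P$ occurs at most twice as a length, so that $s\le n-2$. Taking the mean therefore replaces each factor $C_p$ by $1/p$ and each factor $C_p(C_p-1)$ by $1/p^2$. This proves \eqref{eq:key}.

The right side of \eqref{eq:key} is at most $V+\sigma$. Indeed, all factors lie in $[0,1]$, so raising one factor of $V$ by $1/p^2$ raises the product by at most $1/p^2$. Finally, by Lemma~\ref{l:count} the double sum in $Z$ has mean at most $\sum_{p\in P}\sum_{k=2}^n\delta/(kp^2)\le\delta L\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem B\textup{(i)}, and hence of Theorem A]
Let $P$ be the set of primes in $(a,b)$, where $a=L\ell^2$ and $b=L^\ell=e^{\ell^2}$. For large $n$ we have $L<a<b$ and $2\sum_{p\in P}p\le2b^2\le n-2$. Also
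\begin{equation}\label{eq:sigma}
\sigma\le\sum_{k>a}\frac1{k(k-1)}\le\frac1{a-1}.
\end{equation}
Mertens' theorem \cite[Theorem 429]{HW} states that $\prod_{p\le x}(1-1/p)\sim e^{-\gamma}/\log x$ as $x\to\infty$. Thus $V\sim\log a/\log b\sim1/\ell$, and Proposition~\ref{p:main} gives
\begin{equation}\label{eq:end}
1-\rho_G\le f(P)\le V+\frac{1+2L}{L\ell^2-1}=V+O(\ell^{-2}).
\end{equation}
The right side is $(1+o(1))/\ell$, as required.
\end{proof}

\section{Complements}\label{s:more}

The three subsections below are independent of each other, and Section~\ref{s:proof} uses none of them.

\subsection{Theorem A without Mertens' theorem}\label{s:nomertens}
Keep $a$, $b$ and $P$ as above. By \eqref{eq:end}, Theorem~A follows from the weaker bound $V\le(2+o(1))/\ell$. We prove this directly, using standard devices of Euler and Chebyshev.

Let $M$ be the set of positive integers with no prime factor above $a$, and put
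\[
\Pi=\prod_{p\le a}\Bigl(1-\frac1p\Bigr)^{-1}=\sum_{m\in M}\frac1m,
\qquad \lambda=\sum_{p\le a}\frac{\log p}{p-1}.
\]
Since $\Pi/V=\prod_{p<b}(1-1/p)^{-1}\ge\sum_{m<b}1/m\ge\log b=\ell^2$, it suffices to show that $\Pi\le(2+o(1))\log a$. Writing $\log m$ as the sum of $\log p$ over the prime powers $p^j$ dividing $m$, we get $\sum_{m\in M}(\log m)/m=\lambda\Pi$. Therefore
\[
\Pi^2\le2\sum_{m\in M}\frac1m\sum_{k\le m}\frac1k
\le2\sum_{m\in M}\frac{1+\log m}{m}=2(1+\lambda)\Pi,
\]
and so $\Pi\le2+2\lambda$. Now let $t=\lceil a\log a\rceil$. Each $p\le a$ divides $t!$ at least $\lfloor t/p\rfloor\ge(t-a)/p$ times, and $t!\le t^t$. Hence
\[
\lambda=\sum_{p\le a}\frac{\log p}{p}+O(1)\le\frac{t\log t}{t-a}+O(1)=(1+o(1))\log a,
\]
as required. \qed

\subsection{Sharpness: proof of Theorem B(ii)}\label{s:sharp}
Now let $P$ be the set of all primes in $(L,L^\ell)$. Then $\sigma\to0$, and $V\sim1/\ell$ by Mertens' theorem. Take $n$ so large that $3\sum_{p\in P}p\le n-2$ and $\sigma<1/2$. Put
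\[
W=\prod_{p\in P}(1-C_p)^2,\qquad X=\sum_{p\in P}C_p.
\]
If $g^m$ is a $p$-cycle, then its support lies in a single cycle of $g$. Since $g^m$ moves either all or none of the points of that cycle, the cycle has length $p$. Also, $W(1-X)$ equals $1$ if $X=0$ and is at most $0$ otherwise. Thus
\[
1-\rho_G\ge\Pr(X=0)\ge\E\bigl[W(1-X)\bigr].
\]
For $q\in P$ we have $C_q(1-C_q)^2=C_q(C_q-1)+C_q(C_q-1)(C_q-2)$. Multiplying out as in the proof of \eqref{eq:key} gives
\[
\E[WC_q]=\frac{q^{-2}+q^{-3}}{1-q^{-1}+q^{-2}}\,\E W\le\frac{2}{q^2}\,\E W,
\]
because the numerator is at most $\frac32q^{-2}$ and the denominator is at least $\frac34$. Summing over $q$ gives $1-\rho_G\ge(1-2\sigma)\E W\ge(1-2\sigma)V\sim1/\ell$. \qed

\subsection{All degrees: proof of Theorem B(iii)}
Here, as in \cite{GPU}, we use the estimate of Rosser and Schoenfeld \cite[Theorem~5 and its Corollary]{RS}: there is a constant $B$ such that
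\[
-\frac1{2\log^2x}<\sum_{p\le x}\frac1p-\log\log x-B<\frac1{\log^2x}\qquad\text{for all }x>1.
\]
Suppose that $L\ge12$ and $a=L^2<b\le\sqrt n$, and let $P$ be the set of primes in $(a,b)$. These primes are odd, so $2\sum_{p\in P}p\le(\sqrt n+1)^2/2\le n-2$. Applying the estimate at $x=a$ and as $x\uparrow b$, we get
\[
V\le\exp\Bigl(-\sum_{p\in P}\frac1p\Bigr)
\le\frac{\log a}{\log b}\exp\Bigl(\frac{3}{2\log^2a}\Bigr)\le\frac{2.14\,\ell}{\log b}.
\]
As in \eqref{eq:sigma}, $\sigma\le1/(L^2-1)$. So Proposition~\ref{p:main} gives
\begin{equation}\label{eq:explicit}
f(P)\le\frac{2.14\,\ell}{\log b}+\frac{\delta}{L-1}.
\end{equation}
If $\ell<3$, then (iii) is trivial. If $\ell\ge3$, then $L=e^\ell\ge2\ell^2$, so we may take $b=L^\ell$. Also $2\ell/(e^\ell-1)\le6/(e^3-1)<0.32$. Hence $1-\rho_G\le2.46/\ell<3/\ell$. \qed

\medskip
Taking $b=\sqrt n$ in \eqref{eq:explicit} shows that, for $n\ge e^{12}$, all but a proportion at most $(4.28+0.44\delta)\ell/L$ of the elements of $G$ power to a $p$-cycle with $p<\sqrt n$. This implies the other theorem of Glasby, Praeger and Unger \cite[Theorem~10]{GPU}, which gives the bound $(4.58\delta+0.17)\ell/\log(n-3)$ for the same $n$ and the larger range $p\le n-3$.

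\end{document}
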